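\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prb}[thm]{Problem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{proof}{\noindent\underline{Proof}: }{\hfill$\Box$\par\medskip}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\FF}{\mathbb{F}_2}

\begin{document}
\title{Recognizing $K_4$-free Matching Covered Graphs\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A matching covered graph $G$ is {\em $K_4$-free} if it contains no bi-subdivision of $K_4$ whose deletion leaves a graph with a perfect matching. The problem of characterizing these graphs goes back to a theorem of Lov\'asz (1983). Kothari and Murty solved the planar case. The general case is one of the unsolved problems stated by Lucchesi, Carvalho, Kothari and Murty.

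\smallskip
We give a deterministic polynomial-time algorithm that recognizes all $K_4$-free graphs. It is an instance of a general theorem: one may decide deterministically, in polynomial time, whether the generating polynomial of the tuples of boundedly many perfect matchings, weighted by any polynomial of bounded degree, vanishes modulo two. The same theorem solves the problem of two disjoint conformal paths in all graphs; Giannopoulou and Wiederrecht had solved it in bipartite graphs.
\end{abstract}
\tableofcontents

\section{Background and Preliminaries}

\subsection{Conformal minors}
Graphs are loopless and may have multiple edges. An edge is {\em admissible} if some perfect matching contains it. A connected graph with at least two vertices is {\em matching covered} if all its edges are admissible. A subgraph $H$ of $G$ is {\em conformal} if $G-V(H)$ has a perfect matching. A {\em bi-subdivision} of a graph is obtained by replacing edges with paths of odd length. A graph is {\em $K_4$-free} if it has no conformal bi-subdivision of $K_4$.

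Lov\'asz~\cite{lova83} proved that every nonbipartite matching covered graph has a conformal bi-subdivision of $K_4$ or of the triangular prism. This led to the following problem; see \cite{lckm} and \cite[Problem 12.17]{lumu}.

\begin{prb}
Characterize the $K_4$-free matching covered graphs.
\end{prb}

Kothari and Murty~\cite{komu} reduced it to bricks, and showed that a simple planar brick is $K_4$-free exactly when it has two odd faces. Joshi, Raghul, Diwan and Kothari~\cite{theta} solved the corresponding problem for the cubic graph on two vertices, and record the nonplanar case for $K_4$ as open. We settle the recognition problem.

\begin{thm}\label{thm:k4}
There is a deterministic polynomial-time algorithm that finds a conformal bi-subdivision of $K_4$ in a given graph, or reports that there is none.
\end{thm}

The exponent of the running time is very large. We do not obtain a constructive description of the $K_4$-free bricks.

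\subsection{Matching forms}
Associate an indeterminate $x_e$ with each edge of $G$. For a multiset $N$ of edges, let $x^N$ be the corresponding monomial. A {\em form of complexity $d$} on $G$ is a polynomial
\[
F=\sum_{M_1,\dots,M_k} q(M_1,\dots,M_k)\,x^{M_1+\dots+M_k}.
\]
Here $k\le d$, each $M_j$ ranges over the matchings that cover $V(G)-U$ for a given set $U$ of at most $d$ vertices, and $q$ is a polynomial of degree at most $d$ in the incidence vectors of the $M_j$. All fields in this paper have characteristic two.

\begin{thm}[{\sc Main Theorem}]\label{thm:main}
For each fixed $d$ there is a deterministic polynomial-time algorithm which, given $G$, $U$ and $q$ over $\FF$, decides whether $F=0$, and otherwise produces a monomial of $F$.
\end{thm}

For $k=1$, this finds a perfect matching at which a given polynomial of bounded degree over $\FF$ is nonzero. Section~\ref{sec:identities} deduces Theorem~\ref{thm:k4} from the case $k=3$, and the following result from the case $k=2$.

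\begin{thm}\label{thm:two}
Given four vertices $a,b,c,d$ of a graph, one can decide in deterministic polynomial time whether there are an $ab$-path and a $cd$-path that are disjoint and have conformal union.
\end{thm}

The bipartite case is due to Giannopoulou and Wiederrecht~\cite{gw}, and rests on the structure of Pfaffian braces~\cite{mccu,rst}. Polynomials of this kind have previously been tested by random evaluation, notably by Bj\"orklund and Husfeldt~\cite{bh}, Hirai and Namba~\cite{hn}, and Pant and Singh~\cite{ps}.

The proof of the Main Theorem has two parts. Section~\ref{sec:essential} shows that the edges whose variables divide a nonzero form can be cut off cheaply from any highly connected part of the graph. Its last step uses the principle of rank concentration under generic shifts~\cite{ass,fgs}. Section~\ref{sec:algorithm} then reconstructs the least monomial of the form. It borrows the pruning of lists by linear dependence from Raz and Shpilka~\cite{rs}, and the recursion on balanced separators from the theory of directed tree-width~\cite{jrst}.

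\subsection{The Tutte matrix and linkages}
For the rest of this section, $H$ is a graph with a perfect matching $M$, and {\em alternating} means $M$-alternating. An {\em $M$-set} is the vertex set $V(S)$ of some $S\subseteq M$. The {\em elementary components} of $H$ are the components of its subgraph of admissible edges. A {\em barrier} is a set $Y$ such that $H-Y$ has $|Y|$ odd components. The edges leaving $X$ form the cut $\partial(X)$.

Let $P(H)$ be the sum of $x^N$ over the perfect matchings $N$. It is the Pfaffian of the Tutte matrix of $H$. We denote the inverse of that matrix by $\Gamma_H$. For every even set $X$,
\begin{equation}\label{eq:jacobi}
P(H-X)=P(H)\operatorname{pf}\Gamma_H[X,X].
\end{equation}
Let $\lambda_H(A,B)$ be the rank of $\Gamma_H[A,B]$. By Jacobi's identity, the path-matching theorem of Cunningham and Geelen~\cite{cg}, in the form given by Frank and Szeg\H o~\cite{fs}, reads as follows.

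\begin{thm}\label{thm:link}
The number $\lambda_H(A,B)$ is the largest number of disjoint paths from $A$ to $B$ with conformal union. It is also the minimum of $|Y|-|\mathcal O|$, where $Y$ meets all paths from $A$ to $B$, and $\mathcal O$ is the set of odd components of $H-Y$ that avoid $A\cup B$.
\end{thm}

Paths of length zero are allowed. The theorem is valid in characteristic two because each system of paths, with a doubled perfect matching of the rest, contributes its own monomial to the relevant minor. Note that edges with both ends in $A$ do not affect the minimum.

\subsection{Zones}
A {\em blossom} is a set $D$ that induces a factor-critical graph and is left by exactly one edge of $M$. That edge is its {\em stem}, the outer end of the stem is its {\em head}, and $D$ with its head is a {\em cell}. A {\em zone} is a family of disjoint cells such that each edge leaving one of its blossoms ends at one of its heads. It is {\em full} if it covers $V(H)$. We identify a family of cells with its union.

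A zone is also a digraph on its cells, with an arc for each edge from a blossom to a head. An alternating path that runs from a head along its stem stays in the zone from then on, and never returns to a blossom that it has left. Hence each strong component of a zone is a union of elementary components.

Edmonds' search~\cite{edmonds} constructs, for any vertex $u$, a zone $\Omega(u)$ in which $u$ is a head. It covers exactly the vertices of the alternating paths that start with the edge of $M$ at $u$. If $u$ is a head of some zone, then $\Omega(u)$ consists of the cells reachable from that of $u$.

A zone together with a full zone of the remaining graph is a full zone. Moreover, a full zone {\em induces} a full zone on any subgraph of which $M$ contains a perfect matching: remove zones $\Omega(u)$ repeatedly, using old heads as roots for as long as possible. Each new blossom then lies in an old one.

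\subsection{Convex sets and traps}
An {\em ear} of a set $K$ is an alternating path whose ends lie in $K$, whose interior is nonempty and avoids $K$, and whose end edges are not in $M$. We allow its ends to coincide. For $S\subseteq M$, an $M$-set $K$ of $H-V(S)$ is {\em $S$-convex} if it has no ear in $H-V(S)$. We then call $S$ its {\em guard}, and say that $K$ is convex of {\em order} $|S|$.

The complement of a zone is convex of order zero. A blossom of a zone, minus the end of its stem, is convex of order one.

\begin{lem}\label{lem:convex}
Let $K$ be $S$-convex.
\begin{enumerate}
\item If $K'$ is $S'$-convex in $H$ or in $H[K]$, then $K\cap K'$ is $(S\cup S')$-convex.
\item A matching $N$ that misses $w$ vertices has at most $4|S|+2w$ edges in $\partial(K)$.
\item Every full zone of $H[K]$ extends to a full zone of $H-V(S)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is immediate. After the deletion of $V(S)$, the graph $N\triangle M$ consists of cycles, which do not cross $\partial(K)$, and at most $|S|+w$ paths, each crossing at most twice. This gives (ii). For (iii), shrink $K$ to an exposed vertex and run Edmonds' search from it. Since $K$ has no ear, no odd cycle through the root is shrunk. We get a zone disjoint from $K$ whose heads include all neighbours of $K$. Add to it the given zone, and then a full zone of the rest.
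\end{proof}

A {\em trap} for $A$ is a set $W\supseteq A$, together with a set $Y\subseteq W$ and a family $\mathcal O$ of odd components of $H[W]-Y$ avoiding $A$, such that only vertices of $Y$ have neighbours outside $W$. Its {\em order} is $c=|Y|-|\mathcal O|$.

Let $S$ consist of the edges of $M$ incident with $Y$, except for those that are the only edge of $M$ leaving some member of $\mathcal O$. At most $c/2$ members of $\mathcal O$ are left by three or more edges of $M$, so $|S|\le 2c$. The set
\[
W^*:=V(H)-W-V(S)
\]
is $S$-convex, because an alternating path of $H-V(S)$ that enters $W$ cannot leave it.

The {\em sides} of an edge on a path are the two subpaths that remain when the edge is deleted.

\begin{lem}\label{lem:trap}
Let $W$ be a trap for $A$.
\begin{enumerate}
\item Suppose that disjoint alternating paths start at all vertices of $A$, and that each $M$-mate of a vertex of $A$ lies in $A$ or is next on its path. If all the paths leave $W$, then the order of $W$ is at least $|A|$.
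\item Suppose that $A$ is the set of ends of an admissible edge $e$, and that the order is at most one. Let $g\in M$ lie in the elementary component of $e$. Then, on any alternating path through $g$, one side of $g$ lies in $W$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Stop each path when it first leaves $W$, and assign to it its last vertex in $Y$. To a member of $\mathcal O$ that meets a path, assign the vertex preceding the first entry of that path. To any other member, assign a vertex of $Y$ matched into it by $M$. These vertices of $Y$ are distinct.

(ii) By parity, $Y$ is a barrier, and at most one odd component of $H-Y$ lies outside $W$. If there is none, then $g$ lies in $W$. On one side of $g$ the path arrives at $Y$ only by edges not in $M$, and that side stays in $W$.

If there is such a component $Q$, then all the other odd components belong to $\mathcal O$. Hence $e$, and so $g$, lies in an even component inside $W$. Either side can now leave $W$ for the first time only by the single edge of $M$ in $\partial(Q)$.
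\end{proof}

\section{Two Identities}\label{sec:identities}

\subsection{Conformal bi-subdivisions of $K_4$}
Let $G$ have $n$ vertices. For perfect matchings $N$ and $N'$, let $c(N,N')$ be the number of components of $N\cup N'$. Define, modulo two,
\[
\chi(M_1,M_2,M_3)=c(M_1,M_2)+c(M_1,M_3)+c(M_2,M_3)+n/2 .
\]
This is the Euler characteristic of the familiar surface whose faces are the two-coloured cycles of $M_1+M_2+M_3$. It is additive over the components of the union. It is zero on an edge, on an even cycle, and on the cubic graph with two vertices. It is one on $K_4$, and is unchanged by bi-subdivision.

\begin{lem}\label{lem:triple}
If $G$ is $K_4$-free, then $\chi$ is identically zero.
\end{lem}
\begin{proof}
Take a triple with $\chi=1$ and minimal union. All but one of the components of the union are single edges. The remaining one is a bi-subdivision of a cubic graph $Q$, properly coloured by the three matchings. For any perfect matching $N$ of $Q$,
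\[
\chi(M_1,M_2,M_3)=\sum_{i<j}\chi(M_i,M_j,N).
\]
By minimality, some $M_i\cup M_j\cup N$ is all of $Q$. Thus $Q$ has only three perfect matchings, and $M_1\cup M_2$ is a Hamilton cycle $C$.

Since $Q$ has more than two vertices, a chord joining the two colour classes of $C$ would give a fourth perfect matching. So there is no such chord. Take a chord spanning a shortest arc of $C$. The chord at the first interior vertex of this arc crosses it and lies in the other colour class. These two chords extend to a perfect matching by edges of $C$. That matching must be $M_3$, so $Q=K_4$.
\end{proof}

For three distinct edges $e_1,e_2,e_3$ with a common end, consider the following sum over perfect matchings:
\[
F_{e_1e_2e_3}=\sum_{M_1\ni e_1,\;M_2\ni e_2,\;M_3\ni e_3}\Bigl(1+\frac n2+\sum_{i<j}|M_i\cap M_j|\Bigr)x^{M_1+M_2+M_3}.
\]
It is a form of complexity five over $\FF$.

\begin{prp}\label{prp:criterion}
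A graph with a perfect matching is $K_4$-free if and only if all the forms $F_{e_1e_2e_3}$ vanish.
\end{prp}
\begin{proof}
Suppose that $G$ is $K_4$-free. Fix a perfect matching $M$ and put $s(N)=c(N,M)$. By Lemma~\ref{lem:triple}, if $N\triangle N'$ has $h$ cycles, then
\[
b(N,N'):=s(N)+s(N')+|N\cap N'|+n/2+1\equiv h-1\pmod 2.
\]
A monomial $x^{N+N'}$ with $e_i\in N$ and $e_j\in N'$ arises from $2^{h-1}$ such pairs, and $(h-1)2^{h-1}$ is even. Hence the sum of $b(N,N')x^{N+N'}$ over these pairs is zero. The weight in $F_{e_1e_2e_3}$ is $\sum_{i<j}b(M_i,M_j)$, so this form vanishes.

Conversely, take a conformal bi-subdivision of $K_4$ and the three edges at one of its branch vertices. Extend its three perfect matchings by one perfect matching of the rest. The resulting monomial arises from a single triple, whose weight is $\chi=1$.
\end{proof}

Thus the Main Theorem decides whether $G$ is $K_4$-free. Deleting edges for as long as the answer remains negative isolates a conformal bi-subdivision. This proves Theorem~\ref{thm:k4}.

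\subsection{Two disjoint paths}
To prove Theorem~\ref{thm:two}, we use the following identity of the type found in~\cite{bh,hn}. Work temporarily over the integers, and write $P_X=P(G-X)$. The union of the two matchings in a term of
\[
\Delta=P_\emptyset P_{abcd}+P_{ab}P_{cd}-P_{ac}P_{bd}-P_{ad}P_{bc}
\]
consists of two paths pairing the four terminals, some doubled edges, and $h$ even cycles. If the paths are odd, it occurs $2^h$ times in the first product and in the product named by its pairing. If they are even, it occurs $2^h$ times in each of the other two products. Its coefficient is therefore $\pm2^{h+1}$ for the pairing $ab,cd$, and zero otherwise. So the required paths exist exactly when $\Delta/2$ is nonzero modulo two.

With Pfaffians in place of the $P_X$, a suitably signed sum of the four products is zero, by the Pl\"ucker relation. Subtract this sum from $\Delta$ and divide by two. The sign of a matching in a Pfaffian is given by its number of crossings in a fixed vertex order. So each pair of matchings receives, modulo two, the sum of their numbers of crossings plus a constant depending on the product. This is a form of bounded complexity with $U=\{a,b,c,d\}$, and Theorem~\ref{thm:two} follows.

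\section{Essential Edges in Thick Graphs}\label{sec:essential}

\subsection{Thick graphs}
Let $\mu$ be a nonnegative weighting of $V(H)$ with total at most one. A set is {\em heavy} if its weight exceeds $1/2$, so any two heavy sets meet. Subgraphs keep the same weighting.

We call $(H,\mu)$ {\em $c$-robust} if, for each $S\subseteq M$ with $|S|\le c$, every full zone of $H-V(S)$ has a heavy blossom. We call it {\em $c$-thick} if it is $c$-robust, or if $H$ is bipartite and each such $H-V(S)$ has a heavy elementary component. We refer to these as the {\em robust case} and the {\em bipartite case}.

{\em Throughout this section, $(H,\mu)$ is $c_*$-thick, where $c_*$ is sufficiently large in terms of the other constants of the statement at hand.}

A {\em large} set is a heavy convex set. If $K$ is large of order $c$, then $H[K]$ is $(c_*-c)$-thick. Indeed, by Lemma~\ref{lem:convex}(iii), the heavy blossom or elementary component either lies in $K$ or avoids it, and it cannot avoid it. The same argument shows that the intersection of two large sets is large, and that a zone or its complement is heavy.

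Let $\sigma(X)$ be the least order of a large set disjoint from $X$, or infinity if there is none. This function is monotone, is subadditive for values below $c_*$, and is at most one on an edge of $M$. A trap $W$ is {\em light} if $W^*$ is heavy.

\begin{lem}\label{lem:link}
Suppose that $A$ has no light trap of order at most $t$, and that $B$ has none of order less than $t$. In the bipartite case, suppose also that $A$ and $B$ lie in opposite colour classes. Then $\lambda(A,B)\ge t$.
\end{lem}
\begin{proof}
Suppose not. In the robust case, take $Y$ and $\mathcal O$ from Theorem~\ref{thm:link}, and let $S$ be the associated guard. Build a full zone of $H-V(S)$, using vertices of $Y$ as roots first. Its blossoms avoid $Y$, so $Q-V(S)$ is heavy for some component $Q$ of $H-Y$. If $Q\notin\mathcal O$, its complement is a light trap of order less than $t$ for $A$ or for $B$. If $Q\in\mathcal O$, its complement is a trap of order at most $t$ for $A$. That trap is light, as we see by repeating the argument with its guard.

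In the bipartite case, regard $H$ as a full zone whose heads form the colour class containing $A$. By Menger's Theorem, a set $S$ of fewer than $t$ cells meets all directed paths from $A$ to $B$. The heavy strong component of $H-V(S)$ is either unreachable from $A$ or unable to reach $B$. In the first case, the cells reachable from $A$, with the heads of $S$, form a light trap of order $|S|$ for $A$. The second case is symmetric.
\end{proof}

\begin{lem}\label{lem:path}
For every $t$ there is an alternating path $P$ with $\sigma(P)\ge t$.
\end{lem}
\begin{proof}
We grow a path $P$, beginning and ending with edges of $M$, so that $P$ and its alternating extensions at the last end cover a heavy set. We start with the empty path, which may be extended from any vertex.

Suppose that $\sigma(P)<t$, and take a large set $K_0$ of order less than $t$ that avoids $P$. Let $K$ be a minimal heavy set that is convex of order zero in $H[K_0]$. Extend $P$ until it first meets $K$, at $u$, and add the edge of $M$ at $u$. By minimality, the complement of $\Omega(u)$ in $H[K]$ is not heavy. Hence $\Omega(u)$ is heavy, and the longer path has the required property. This cannot go on forever.
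\end{proof}

Edges of $M$ on an alternating path are {\em $t$-spaced} if pairwise disjoint subpaths, each with $\sigma>t$, start at all their ends. By subadditivity, a path with sufficiently large $\sigma$ contains any prescribed number of $t$-spaced edges. Such edges have two properties:
\begin{itemize}
\item[(a)] If their set $A$ of ends has $|A|\le t/2$, then $A$ has no light trap of order less than $|A|$. In the bipartite case this also holds for each colour class of $A$.
\item[(b)] A large set of order $c\le t$ contains all but at most $2c+2$ of the edges.
\end{itemize}
Property (a) follows from Lemma~\ref{lem:trap}(i). For (b), the path crosses the boundary of the large set on both sides of each omitted edge, and we apply Lemma~\ref{lem:convex}(ii) to $M\triangle P$.

\subsection{Central edges}
Let $t\ge4$. An edge is {\em $t$-medial} if it lies on an alternating path on which both its sides have $\sigma\ge t$. It is {\em $t$-central} if it is $t$-medial, or if it is admissible and its elementary component contains a $t$-medial edge of $M$.

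\begin{lem}\label{lem:noncentral}
An elementary component $C$ without a $t$-medial edge of $M$ has $\sigma(C)\le1$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:path}, some $g\in M$ is $t$-medial. In the bipartite case, both sides of $g$ meet the heavy elementary component, which is convex and therefore contains $g$. That component is thus disjoint from $C$.

In the robust case, take $g'\in M$ in $C$. A conformal cycle through $g$ and $g'$ would put them in one elementary component. Hence Theorem~\ref{thm:link} gives a barrier $Y$ separating them, such that at most one odd component of $H-Y$ meets $g\cup g'$. Let $Q$ be the heavy component of $H-Y$. By Lemma~\ref{lem:trap}(i), the ends of $g$ have no light trap of order at most one. So if $Q$ is even, it contains $g$ and not $g'$. If $Q$ is odd, then $g$ meets some odd component, and $g'$ lies in an even one. In both cases $C$ avoids $Q$, which contains a large set of order at most one.
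\end{proof}

The next lemma shows that the two ends of a central edge can be led, independently of one another, to many exits.

\begin{lem}[{\sc Lemma on Exits}]\label{lem:exits}
For every $j$ there are $t$ and $c$ with the following property, where $p=3j+2$. If $uv\notin M$ is $t$-central, then there are a large set $K$ of order at most $c$, whose complement $X$ contains $u$ and $v$, and nonnegative weights $z$ on $\partial(K)$, such that:
\begin{enumerate}
\item for any subset of $\partial(K)$ of weight at least $p$, its set of ends in $K$ has no light trap of order at most $j$ in $H[K]$; and
\item for any line through the origin, the edges $e\in\partial(K)$ whose vector $\tau_e$ is not on that line have total weight at least $4p$.
\end{enumerate}
Here $\tau_e=(\Gamma_{uw},\Gamma_{vw})$, where $w$ is the end of $e$ in $X$ and $\Gamma=\Gamma_{H[X]-uv}$.
\end{lem}
\begin{proof}
Put $h=8p+3$. Choose $t$ so that every alternating path with $\sigma\ge t$ contains $h$ edges that are $8h$-spaced.

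\smallskip\noindent{\sc Step 1.} {\em There are a set $X_0\ni u,v$, with $\sigma(X_0)$ bounded in terms of $t$, and disjoint alternating paths $P_1,P_2$ in $X_0$ with $\sigma(P_i)\ge t$, as follows. For each $M$-set $X\supseteq X_0$, every trap of order at most one for $\{u,v\}$ in $H[X]$ contains $P_1$ or $P_2$.}

If $uv$ is medial, shorten its two sides and use Lemma~\ref{lem:trap}(i). Otherwise, take a shortest sequence $C_1,C_2,\dots$ of alternating cycles, each meeting the next, that leads from $uv$ to a medial edge $g\in M$. Stop at the first index $l$ for which
\[
\sigma(C_l)\ge3t,\qquad\text{or}\qquad g\in C_l,\qquad\text{or}\qquad\sigma(C_1\cup\dots\cup C_l)>40t^2 .
\]
In the first case $l>1$, since $uv$ is not medial. We keep the earlier cycles and two short arcs of $C_l$, one on each side of an edge of $M$ shared with $C_{l-1}$. In the second case we keep all $l$ cycles and shortened sides of $g$.

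In the third case we keep all $l$ cycles. Their union is matching covered, so it contains an alternating path $P$ from $C_1$ to $C_l$, which meets every cycle. Suppose that a large set of order less than $3t$ avoids $P$. The cycles with indices of one parity are disjoint, so at most $12t$ cycles meet that set, by Lemma~\ref{lem:convex}(ii). The union then has $\sigma\le3t+36t^2$, a contradiction. Thus $\sigma(P)\ge3t$, and we take the two sides of a suitable edge of $M$ on $P$.

In all three cases Lemma~\ref{lem:trap}(ii) applies.

\smallskip\noindent{\sc Step 2.} {\em The weights.}

Let $c_1$ bound $\sigma(X_0)$, and put $c=c_1+2j(4c_1+8h+1)$. Choose $h$ spaced edges on each $P_i$, and let $A$ be the set of their $4h$ ends. Using Lemma~\ref{lem:path}, take many further edges that are sufficiently spaced, and divide them into many big groups. By (a), (b) and Lemma~\ref{lem:link}, there are $4h$ disjoint paths with conformal union from $A$ to each group. In the bipartite case we apply that lemma to each colour class and add the ranks.

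For one such linkage, give weight $1/2$ to its edges and to the $2h$ chosen edges, and weight one to a perfect matching of the rest. Let $z$ be the average of these weightings over the groups. It is an average of matchings, each missing at most $4h$ vertices.

Let $\operatorname{def}(W)$ be the sum of $1-z(\partial(w))$ over $w\in W$. Only the far ends of the linkages contribute to it. By (b), if there are enough groups, then $\operatorname{def}(W)\le1$ whenever $\sigma(W)\le c$. Every odd set $O$ has $z(\partial(O))\ge1-\operatorname{def}(O)$.

Now let $(W,Y,\mathcal O)$ be a trap of order $r$ in a subgraph $H[X']$, with $\sigma(W)\le c$, and let $O$ be the union of $\mathcal O$. Comparing the weight at $Y$ with the weight leaving the members of $\mathcal O$ gives
\begin{equation}\label{eq:count}
z\bigl(Y,\,V(H)-W\bigr)\le r+1+z\bigl(O,\,V(H)-X'\bigr).
\end{equation}

\smallskip\noindent{\sc Step 3.} {\em The choice of $K$.}

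Start with a large set $K$ of order at most $c_1$ avoiding $X_0$. Then $z(\partial(K))\le4c_1+8h$. Suppose that a trap $W$ violates (i). The offending edges do not end in $O$. Therefore \eqref{eq:count}, with $X'=K$, gives
\[
z(\partial(K-W))\le z(\partial(K))+j+1-p .
\]
The set $W^*$ is obtained from $K-W$ by deleting at most $2j$ vertices. So replacing $K$ by $W^*$ reduces $z(\partial(K))$ by at least one, and increases the order by at most $2j$. This process ends within the bound $c$, and then (i) holds.

For (ii), let $B$ be the set of ends in $X$ of the edges whose vectors lie on the given line. Then $\lambda_{H[X]}(\{u,v\},B)\le1$. Theorem~\ref{thm:link} gives a trap $(W,Y,\mathcal O)$ for $\{u,v\}$ in $H[X]$, of order at most one, with $W-Y$ disjoint from $B$. It contains some $P_i$. Each linkage extends the $h$ chosen edges of $P_i$ in both directions, so $z(\partial(W))\ge h-\operatorname{def}(W)\ge h-1$. On the other hand, \eqref{eq:count} with $X'=X$ gives $z(\partial(W))\le2+2z(W-Y,K)$. Hence $z(W-Y,K)\ge(h-3)/2=4p$.
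\end{proof}

\subsection{Generic submatrices}
Call a matching $R\subseteq E(H)-M$ {\em generic} if the entries of $\Gamma_{H-R}$ indexed by the unordered pairs of distinct vertices of $V(R)$ are algebraically independent. In the bipartite case we require this only for pairs of opposite colours; the other entries are zero.

\begin{lem}\label{lem:generic}
For all $s$ and $c'\ge4s$ there are $t$ and $c$ as follows. Let $T\subseteq E(H)-M$. Suppose that each large set $K$ of order at most $c$ contains an edge of $T$ that is $t$-central in $H[K]$. Then $T$ contains a generic matching $R$ of size $s$, such that $\lambda(V(R),K')=2s$ for every large set $K'$ of order at most $c'$.
\end{lem}
\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Apply Lemma~\ref{lem:exits}, with $j=4s$, to a central edge $uv\in T$. The induction hypothesis applies to $H[K]$ and gives a matching $R'$ of size $s-1$. Put $R=R'+uv$ and $\Gamma'=\Gamma_{H[K]-R'}$. For $e\in\partial(K)$, write $\xi_e$ for its variable and $n_e$ for its end in $K$.

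Expand the entries of $\Gamma_{H-R}$ in powers of $\xi$. For $a,b\in K$, the entry at $ab$ has constant term $\Gamma'_{ab}$. The entries at $ub$ and $vb$, and the entry at $uv$ minus its constant term, begin respectively with
\begin{equation}\label{eq:leading}
\sum_e\xi_e\tau_{e,1}\Gamma'_{n_eb},\qquad
\sum_e\xi_e\tau_{e,2}\Gamma'_{n_eb},\qquad
\sum_{e,f}\xi_e\xi_f\tau_{e,1}\tau_{f,2}\Gamma'_{n_en_f}.
\end{equation}
The variables inside $X$ do not occur in $\Gamma'$. So, to prove that $R$ is generic, it suffices to show that the polynomials \eqref{eq:leading}, for $b\in V(R')$, are algebraically independent over the field of all variables other than $\xi$. In the bipartite case we omit those that vanish by colour.

For this purpose we may change coordinates in the plane of the vectors $\tau_e$; the last polynomial is then multiplied by the determinant. We may also rescale each $\tau_e$, and specialize variables, since a dependence survives specialization.

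We claim that these operations yield two sets $E_1,E_2\subseteq\partial(K)$, each of weight at least $p$, on which $\tau_e$ equals $(1,0)$ and $(0,1)$ respectively. In the bipartite case, each $\tau_e$ already has a zero coordinate, and Lemma~\ref{lem:exits}(ii) gives the claim.

In the robust case, discard the zero vectors. Substitute powers of one indeterminate $\theta$ for the variables inside $X$, keeping the remaining vectors nonzero and keeping nonparallel vectors nonparallel. Normalize them to $\tau_e=(1,\alpha_e)$, with $\alpha_e\in\FF(\theta)$. Among the sets $\{e:\alpha_e\in\mathcal B\}$, where $\mathcal B$ is a $\theta$-adic ball, choose a minimal one $E_1$ of weight at least $p$. Every ball is the union of two smaller balls. So either $\alpha_e$ is constant on $E_1$, or $E_1$ has weight less than $2p$. In both cases the set $E_2$ of the remaining edges has weight at least $p$, by Lemma~\ref{lem:exits}(ii). Translate the ball to the origin and divide the $\alpha_e$ by a suitable half-integral power of $\theta$. They then tend to zero on $E_1$ and to infinity on $E_2$. Rescaling on $E_2$ and setting $\theta=0$ proves the claim.

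Let $A_i$ be the set of ends of $E_i$ in $K$. It has no light trap of order at most $4s$ in $H[K]$. By the induction hypothesis, no subset $B$ of $V(R')$ has a light trap of order less than $|B|$. Lemma~\ref{lem:link} now shows that the columns of $\Gamma'[A_i,V(R')]$ are independent, apart from those that vanish by colour. It also shows that $\Gamma'[A_1,A_2]$ has rank at least $4s-2|R'|>2s$, because deleting an edge changes the inverse matrix by rank at most two.

Thus the linear polynomials in \eqref{eq:leading} are independent. The bilinear one is nonzero on their common kernel, since at most $2s-2$ of them involve either set of variables and so it suffices to fix $\xi|_{E_1}$ in the kernel of the first family in such a way that the resulting linear function of $\xi|_{E_2}$ is nonzero. To make this function independent of the second family as well, we apply Lemma~\ref{lem:exits} at the outset with $j=6s$; the rank of $\Gamma'[A_1,A_2]$ then exceeds $4s$. Hence the bilinear polynomial is nonconstant on the common kernel, and all the polynomials are algebraically independent.

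Finally, let $K'$ be large of order at most $c'$. The set $K\cap K'$ is large in $H[K]$, so neither it nor a colour class of it has a light trap. Therefore $\Gamma'[A_i,K\cap K']$ has rank greater than $2s$, while $\Gamma'[V(R'),K\cap K']$ has rank $2s-2$. The same expansion shows that the rows $u$ and $v$ raise the latter rank by two.
\end{proof}

\subsection{Cutting off the essential edges}
An edge $e\notin M$ is {\em essential} for a nonzero form $F$ if $x_e$ divides $F$. Restricting a form to a subgraph means setting the other variables to zero.

We shall twice use the following remark.
\begin{quote}
$(*)$ Suppose that $f$ is a sum of rational functions that are regular at $y_1=\dots=y_l=0$, each independent of some $y_i$. If $f$ vanishes on every hyperplane $y_i=0$, then $f=0$.
\end{quote}
Indeed, the product of the operators $f\mapsto f-f|_{y_i=0}$ fixes $f$ and annihilates each summand.

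\begin{thm}\label{thm:essential}
For every $d$ there is $c$ such that, for every nonzero form $F$ of complexity $d$ on a sufficiently thick graph, some large set of order at most $c$ contains no essential edge.
\end{thm}
\begin{proof}
\noindent{\sc Step 1.} {\em Generic matchings of essential edges have bounded size.}

Let $R$ be one, with variables $y=(y_1,\dots,y_s)$. Let $\mathbf Y(y)$ be its Tutte matrix, and let $\mathbf B$ be the inverse of $\Gamma_{H-R}[V(R),V(R)]$. Then $\mathbf B$ is a Schur complement of the Tutte matrix of $H-R$. So the entries of $\Gamma_H$ are affine functions of those of $(\mathbf B+\mathbf Y)^{-1}$, with coefficients independent of $y$.

By \eqref{eq:jacobi}, the function $F/P(H)^k$ lies in the span $\mathcal L(\mathbf B)$ of the monomials of degree at most $d_1$ in the entries of $\mathbf Y$ and $(\mathbf B+\mathbf Y)^{-1}$, where $d_1$ depends only on $d$. Thus $\mathcal L(\mathbf B)$ contains a nonzero power series divisible by $y_1\cdots y_s$. This is a statement of linear algebra over the field generated by the entries of $\mathbf B$.

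The matrix $\mathbf B$ is generic, subject to the zero pattern of the bipartite case. So is $\mathbf B+\mathbf Y(a)$, for new indeterminates $a=(a_1,\dots,a_s)$. The statement therefore holds for that matrix too. Hence, after extending scalars, $\mathcal L(\mathbf B)$ contains a nonzero $f$, polynomial in $a$, whose expansion in powers of $y-a$ is divisible by $\prod_i(y_i-a_i)$.

Let $(y-a)^\beta$ be its least term in a graded monomial order. All $\beta_i$ are positive. For each $\gamma$ with $\gamma_i\in\{0,\beta_i\}$, the Hasse derivative of $f$ of order $\gamma$ with respect to $a$ lies in $\mathcal L(\mathbf B)$, and its least term is $(y-a)^{\beta-\gamma}$. These derivatives are linearly independent. Thus
\[
2^s\le\dim\mathcal L(\mathbf B)\le(5s^2+1)^{d_1},
\]
which bounds $s$.

\smallskip\noindent{\sc Step 2.} {\em The remaining essential edges.}

By Step~1 and Lemma~\ref{lem:generic}, there are a bounded $t$ and a large set $K$ of bounded order such that no essential edge is $t$-central in $H[K]$. We now measure $\sigma$ in $H[K]$.

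Take matchings $M_1,\dots,M_k$ that give a monomial of $F$. Their union contains all essential edges. Within $K$, the graphs $M_j\triangle M$ consist of cycles and a bounded number of paths. On each path, all edges outside two end segments of bounded $\sigma$ are $t$-medial. Let $Q$ be the union of these segments and $U\cap K$. Then $\sigma(Q)$ is bounded, and $Q$ contains the essential edges on the paths.

Any other essential edge in $K$ lies on an alternating cycle. Its elementary component $C$ in $H[K]$ has no $t$-medial edge of $M$, so $\sigma(C)\le1$ by Lemma~\ref{lem:noncentral}. Take a large set $K_1$ of bounded order in $H[K]$ that avoids $Q$. A component $C$ that meets both $Q$ and $K_1$ must meet the guard of $K_1$, so there are boundedly many of these.

If $C$ avoids $Q$, then it avoids the paths, and no $M_j$ has an edge leaving $C$. Suppose that there are $d+1$ such components. Delete all edges leaving them; the form remains nonzero. Each monomial of $q$ avoids one of these components. So the restricted form, divided by the product of their polynomials $P(C)^k$, is a sum of functions each independent of the variables of one component. This contradicts $(*)$, applied to one essential edge from each component.

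Hence the essential edges in $K_1$ lie in boundedly many sets with $\sigma\le1$, and the theorem follows by subadditivity.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:algorithm}
In this section, {\em bounded} means bounded in terms of $d$.

If no matching covers $V(G)-U$, then $F=0$. Otherwise, attach pendant edges at the vertices missed by one such matching, add the new vertices to $U$, and multiply $q$ by factors that forbid the new edges. We may thus assume that $G$ has a perfect matching $M$.

Let $e_1,\dots,e_m$ be the other edges, and put $G_i=M+e_1+\dots+e_i$. Order the multisets of edges as follows. First compare their supports outside $M$ lexicographically, starting from $e_m$ and preferring absence. Then break ties lexicographically by multiplicities.

For the analysis, suppose that $F\ne0$, and let $x^J$ be its least monomial. Write $J=M_1+\dots+M_k$. Let $T_i$ be the set of edges of $J$ outside $G_i$, and put $H_i=G_i+T_i$. By the choice of $J$, {\em every edge of $T_i$ is essential for the restriction of $F$ to $H_i$.}

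\subsection{Good pieces}
Let $c_0$ be a constant, to be chosen in the next proposition. For $S\subseteq M$ with $|S|\le c_0$, and a vertex $u$, consider the zone $\Omega(u)$ in $G_i-V(S)$. The cell of $u$ and the strong component of $u$ in this zone are called {\em $i$-pieces}. There are polynomially many pieces. An $i$-piece is {\em good} if it contains no edge of $T_i$ and at most $c_0$ edges of $J$ leave it. The algorithm will not need to know which pieces are good.

Call a weighting {\em inseparable} in $H_i$ if, for each $S\subseteq M$ with $|S|\le c_0$, every full zone of $H_i-V(S)$ has a heavy strong component.

\begin{prp}\label{prp:good}
The constant $c_0$ can be chosen so that the following hold.
\begin{enumerate}
\item If $(H_i,\mu)$ is $c_0$-robust, then some good $i$-piece is a cell with a heavy blossom.
\item If $\mu$ is inseparable in $H_i$, then some good $i$-piece contains a heavy union of elementary components of $H_i-V(S)$, for some $S\subseteq M$ with $|S|\le c_0$.
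\end{enumerate}
\end{prp}
\begin{proof}
Let $c_1$ be a thickness sufficient for Theorem~\ref{thm:essential}, and greater than the order supplied by it. We shall take $c_0$ much larger than $c_1$.

\smallskip\noindent{\sc Case 1.} {\em $(H_i,\mu)$ is $c_1$-robust.}

Theorem~\ref{thm:essential} gives a large set $K$, with guard $S$, containing no edge of $T_i$. A full zone of $H_i[K]$ has a heavy blossom $D$, with head $u$. By Lemma~\ref{lem:convex}(iii), $D+u$ is the cell of $u$ in $H_i-V(S)$, and hence in $G_i-V(S)$. By Lemma~\ref{lem:convex}(ii), this piece is good. After the stem is deleted too, the rest of $D$ is a union of elementary components, and it is still heavy by robustness. This gives both assertions.

\smallskip\noindent{\sc Case 2.} {\em The weighting is inseparable, and some full zone $\Omega$ of $H_i-V(S_1)$, with $|S_1|\le c_1$, has no heavy blossom.}

Deleting stems leaves the other cells intact, and no arc leads from them into the broken blossoms. So the digraph $\Omega$ has a heavy strong component after the deletion of any $c_0-c_1$ cells.

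Call a cell {\em regular} if it avoids $U$ and if, for each $j$, the matching $M_j$ matches its head into a blossom and has exactly one edge leaving its blossom, that edge ending at a head. Each blossom avoiding $U$ is left by an edge of $M_j$, and there are as many heads as blossoms. So all but boundedly many cells are regular.

Call an edge {\em free} if it lies in the blossom of a regular cell, or joins such a blossom to the head of a regular cell. Let $F'$ be the sum of the monomials of $F$ that lie in $H_i$ and agree with $J$ on all other edges. Counting degrees at the heads shows that, in each contributing tuple, every matching leaves every regular blossom exactly once.

Shrink the regular blossoms to obtain a bipartite graph $H'$ on the regular cells. Let $U'$ be the bounded set of its vertices that meet edges of $J$ that are not free. For an edge $f$ leaving a blossom $D$ at $a$, put $w_f=P(H_i[D]-a)$, and use $x_fw_f$ as the variable of $f$. Sum over the matchings inside the blossoms. This expresses $F'$, up to a monomial factor, as a form of bounded complexity on $H'$, over the field of the variables inside the blossoms. Each term of this expression involves the inner variables of at most $d$ blossoms outside $U'$.

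We must also account for the edges of $T_i$ inside blossoms. In each regular blossom $D$ outside $U'$ that contains one, choose such an edge, with variable $y_D$. Call an edge $f$ leaving $D$ {\em tainted} if $y_D$ divides $w_f$. The stem is not tainted. If the tainted edges at $d+1$ blossoms are deleted, then $F'$ becomes zero, by $(*)$.

Delete the tainted edges at a maximal collection of blossoms for which $F'$ stays nonzero. Split each of the other vertices $D$ just considered into a path $D\,a_D\,D'$. Put $a_DD'$ in $M$, and move the tainted edges to $D'$. A matching uses $Da_D$ exactly when it uses a tainted edge of $D$, so $Da_D$ is essential. We obtain a nonzero form of bounded complexity on a bipartite graph $H''$. By the choice of $c_0$, this graph is as thick as we wish.

Theorem~\ref{thm:essential} gives a large set $K$ of $H''$, of bounded order, containing no essential edge. By Lemma~\ref{lem:convex}(ii), boundedly many essential edges leave $K$. Let $S$ consist of $S_1$ and the stems of the following cells, where $a_D$ and $D'$ count as part of the cell of $D$:
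\begin{itemize}
\item the irregular cells and those meeting $U'$;
\item the at most $d$ cells whose tainted edges were deleted;
\item the cells meeting the guard of $K$, or an essential edge leaving $K$.
\end{itemize}
The heavy strong component $\Sigma$ of the remaining cells lies in $K$. It therefore contains no edge of $T_i$, inside or outside its blossoms. So it is the strong component of any of its heads in $G_i-V(S)$, and is an $i$-piece. It is a difference of two zones of $H_i-V(S)$, so boundedly many edges of $J$ leave it. None of these bounds depends on $c_0$. Thus $\Sigma$ is good when $c_0$ is large, and (ii) holds.
\end{proof}

\begin{cor}\label{cor:tw}
The support of $J$ has bounded tree-width.
\end{cor}
\begin{proof}
Let $\mu$ be any probability weighting of $H_0=M\cup J$. If it is inseparable, then a single edge of $M$ is heavy, since these edges are the only $0$-pieces. Otherwise, some full zone of some $H_0-V(S)$ has no heavy strong component. Order its strong components topologically, and cut just before and just after the median one. By Lemma~\ref{lem:convex}(ii), these cuts have boundedly many edges. So every weighting has a balanced separator of bounded size. This bounds the tree-width~\cite{reed}.
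\end{proof}

\subsection{The algorithm}
The algorithm uses a large constant $C$ and a polynomial family $\mathcal F$ of vertex sets. The family contains $V(G)$, all pieces, all sets of at most two vertices, and the auxiliary sets specified in Section~\ref{sec:assembly}.

A {\em pattern} on $X$ assigns multiplicities, at most $k$, to the edges with an end in $X$. We require that at most $C$ edges of $\partial(X)$ are used, and that the support has tree-width at most $C$. Write a pattern as $\alpha+\gamma$, with $\alpha$ inside $X$ and $\gamma$ on $\partial(X)$.

The {\em signature} of a pattern is a vector over $\FF$. A coordinate specifies sets $U_1,\dots,U_k$ of vertices of $X$ that lie in $U$ or on $\gamma$, and at most $d$ requirements of the form $e\in N_j$. Its value is the parity of the number of tuples $(N_1,\dots,N_k)$ with sum $\alpha$ that meet the requirements, where $N_j$ is a perfect matching of $G[X]-U_j$. There are polynomially many coordinates. Each is computed by dynamic programming on a tree decomposition~\cite{bod}.

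The algorithm keeps a list of patterns for each $X\in\mathcal F$. Initially, the sets of at most two vertices have all their patterns, and the other lists are empty. It then performs $|\mathcal F|$ rounds of the following two operations.
\begin{enumerate}
\item For all $X,X_1,X_2\in\mathcal F$ with $X\subseteq X_1\cup X_2$, combine each two compatible patterns that were listed for $X_1$ and $X_2$ at the start of the round. Restrict the result to $X$, and list it if it is a pattern.
\item For each $X$ and $\gamma$, discard each pattern whose signature is spanned by those of smaller listed patterns with the same $\gamma$.
\end{enumerate}
Finally, it reads off from the signatures the coefficients in $F$ of the patterns listed for $V(G)$. It outputs one with nonzero coefficient, or else declares that $F=0$. The running time is polynomial, and any monomial that is output is correct.

Say that $X$ is {\em found} if the restriction of $J$ to $X$ enters its list. This pattern is never discarded. Indeed, write $J=\alpha+\gamma+\beta$. The coefficient of $x^{\alpha'+\gamma+\beta}$ in $F$ is a linear function of the signature of $\alpha'+\gamma$, so discarding $\alpha+\gamma$ would exhibit a smaller monomial of $F$. Together with Corollary~\ref{cor:tw}, this gives the following rule.
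\begin{quote}
$(**)$ A member of $\mathcal F$ is found if it lies in the union of two found sets and at most $C$ edges of $J$ leave it.
\end{quote}
All consequences of this rule are reached within $|\mathcal F|$ rounds. It remains to show that $V(G)$ is found.

\subsection{Assembling the pieces}\label{sec:assembly}
The $0$-pieces are found at the start. Suppose that all good $i$-pieces are found. Let $X$ be a good $(i+1)$-piece, or let $X=V(G)$ if $i=m$. We prove that $X$ is found. Call a set $Y$ {\em done} if $X\cap Y$ is found.

Boundedly many edges of $J$ leave $X$, and at most one edge of $T_i$ lies in $X$. So each $M_j$, restricted to $G_i[X]$, misses boundedly many vertices of $X$. By Lemma~\ref{lem:convex}(ii), boundedly many edges of $J$ leave $X\cap Y$ whenever $Y$ is a Boolean combination of boundedly many good $i$-pieces, single vertices, and convex sets of $G_i$ of bounded order. Every set used below has this form. We choose $C$ accordingly, so that $(**)$ applies to all of them.

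\begin{lem}\label{lem:zone}
Let $K$ be convex of bounded order in $G_i$, and let $\Omega$ be a full zone of $G_i[K]$. If its blossoms are done, then $K$ is done.
\end{lem}
\begin{proof}
Every cell is done. We show, by induction on its size, that each strong component $\Sigma$ of $\Omega-Z$ is done, for every set $Z$ of at most $2c_0$ cells. The lemma follows on taking $Z=\emptyset$ and uniting the strong components in topological order.

Add a cell of $\Sigma$ to $Z$ to obtain $Z'$, and let $\mu$ be uniform on the heads of $Z'$. We claim that there is a set $S$ of at most $c_0$ cells such that any heavy strong component of $\Omega-S$ has all its heads in one good $i$-piece $A$.

This is clear if some such $S$ leaves no heavy strong component. Otherwise $\mu$ is inseparable in $H_i$, because the heads of a strong component lie in one elementary component. In that case apply Proposition~\ref{prp:good}(ii), and let $S$ consist of the cells meeting the edges deleted there. The claim follows.

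Consider a strong component $\Sigma'$ of $\Sigma-Z'-S$. It lies in a strong component $\Theta$ of $\Omega-S$. If $\Theta$ is not heavy, then $\Sigma'$ is a strong component of $\Omega-S-(Z'\cap\Theta)$. At most $2c_0$ cells are deleted here, so $\Sigma'$ is done by induction. If $\Theta$ is heavy, then $\Sigma'\cap A$ is done, since $A$ is found. Add the blossoms of $\Sigma'$ to it one at a time. All heads are already present, so each intermediate set has its cut inside $\partial(\Sigma')\cup\partial(A)$, and $(**)$ applies. Thus $\Sigma'$ is done in this case too.

Now unite the sets $\Sigma'$ in topological order, and add the boundedly many remaining cells of $\Sigma$.
\end{proof}

For $Z\subseteq M$, let $D(Z,y)$ be the blossom with head $y$ in the zone $\Omega(y)$ of $G_i-V(Z)$.

\begin{lem}\label{lem:blossom}
If $|Z|\le2c_0+4$, then $D(Z,y)$ is done.
\end{lem}
\begin{proof}
We use induction on the size of $D=D(Z,y)$. Single vertices are done. Otherwise, form $Z'$ by adding to $Z$ the stem of $D$ and one edge of $M$ inside $D$. Let $\mu$ be uniform on $V(Z')$.

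There are $S\subseteq M$, with $|S|\le c_0$, and a full zone of $G_i-V(S)$ in which any heavy blossom lies in a good $i$-piece. This is clear if $(G_i,\mu)$ is not $c_0$-robust. If it is, then so is $(H_i,\mu)$, and we extend the zone $\Omega(u)$ of the piece given by Proposition~\ref{prp:good}(i).

This full zone induces a full zone on the convex set $K=D-V(Z'\cup S)$. Let $D'$ be one of its blossoms, with head $y'$, and let $Q\supseteq D'$ be the blossom of the original zone. If $Q$ is heavy, then $D'$ lies in a found set and is done.

If $Q$ is not heavy, let $Z''$ consist of $S$, the stem of $Q$, and the edges of $Z'$ inside $Q$; omit the stem of $D'$ if it is among these. Then
\[
|Z''|\le c_0+1+(c_0+3).
\]
An ear of $D'$ that avoids $y'$ and $V(Z'')$ must stay in $Q$. It therefore avoids $V(Z')$, and so stays in $K$. But $D'$ has no such ear in $K$. Hence $D'=D(Z'',y')$, which is done by induction.

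By Lemma~\ref{lem:zone}, the set $K$ is done. We obtain $D$ by adding boundedly many vertices.
\end{proof}

Apply Lemma~\ref{lem:blossom} with $Z=\emptyset$, and then Lemma~\ref{lem:zone} to a full zone of $G_i$. This shows that $X$ is found. By induction on $i$, the set $V(G)$ is found.

\smallskip
We still have to specify $\mathcal F$ without reference to $J$. The only search in the two proofs is for a full zone without a heavy blossom, given $S$ and $\mu$. It can be carried out greedily: remove any zone $\Omega(u)$ that has no heavy blossom, and repeat in the remaining graph. If a suitable full zone exists, then this process cannot get stuck, since that zone induces a suitable one on what remains.

Fix deterministic rules for this search, for extending and inducing zones, and for ordering components, blossoms and vertices. Each set used in the two proofs is then computable in polynomial time from $i$, the two pieces $X$ and $A$, a bounded number of vertices and edges, and a bounded number of positions in these orderings. Let $\mathcal F$ contain the sets obtained from all possible choices of these data. It has polynomial size.

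The proof of Theorem~\ref{thm:main}, and with it the proofs of Theorems~\ref{thm:k4} and~\ref{thm:two}, is complete.\hfill$\Box$

\end{document}
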